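\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[breaklinks=true]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{A Causal Sum Rule for Inflationary Loops at Finite Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dilatation Ward identity protects the curvature power spectrum of non-attractor inflation at zero momentum. We combine it with causality to constrain the spectrum at all momenta, for a feature between two slow-roll stages in the decoupling limit. If the field is free before the feature, the spectrum $P(k)$ and its large-scale plateau $P_*$ obey an exact sum rule, which implies $\int_0^\infty \dd k\,k^{-2}\ln(P/P_*)\geq0$ at any coupling. For a monotonic background the integral vanishes at tree level. At one loop it is given by a single ultraviolet-finite diagram and is strictly positive, so no potential counterterm can cancel the loop at all momenta. No other model-independent weighted integral of the one-loop correction is invariant under such counterterms. We also show, to all loop orders and without a gradient expansion, that corrections on large scales vanish as $k^2$ up to infrared logarithms.
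\end{abstract}

\maketitle

\section{Introduction}

Inflation \cite{Guth,Staro80} accounts for the nearly scale-invariant perturbations seen on large scales, while leaving much freedom on small ones. A transient non-attractor phase such as ultra-slow roll (USR) can raise the small-scale power by many orders of magnitude, enough to form primordial black holes \cite{Ozsoy}.

Such a phase also strengthens the interactions, and the claim that loops then alter the large-scale spectrum \cite{KY} started a long debate. Building on results for attractor inflation \cite{PSZ,ABG}, many authors have traced the cancellation of these loops to dilatation symmetry \cite{Tada,Inomata,Kawaguchi,Fumagalli,FangWard,Ema}. In particular, Fang and Guo \cite{FG} used the Ward identity to constrain the regulator and the finite counterterms. Their result holds at zero external momentum, and they left finite momentum open. Artigas et al.\ \cite{Artigas} obtained the suppression at any loop order, at leading order in gradients, and included subhorizon modes under a locality condition on the state.

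Recently, the renormalized one-loop spectrum has been computed at finite momentum \cite{BGR,BCP,FG2}. Braglia, C\'espedes and Pinol \cite{BCP} found corrections scaling as $k^2$ and $k^3$ on large scales, and both they and Fang and Guo \cite{FG2} found that the corrections can be sizable on small scales. These results are limited to one loop and are evaluated model by model. They also depend on renormalization conditions, and only the part of a loop that counterterms cannot mimic has an invariant meaning \cite{BGR}. We know of no exact relation obeyed by the loop-corrected spectrum on the scales of the feature.

In other fields, relations of this kind come from causality. Examples are Bode's integral \cite{Bode}, the trace formulas of potential scattering \cite{BF} and Rozanov's bound on absorbers \cite{Rozanov}. Two of the necessary ingredients are known in cosmology. The tree-level spectrum is the squared modulus of a Jost function \cite{HHJ,Mastache}, and microcausality makes response functions analytic in spatial momentum \cite{Dubovsky,Hui}. Causality has also been used to bound the growth of the spectrum in effective theories with higher-derivative terms \cite{CGC}. We find that the Jost function has a counterpart in the interacting theory. Causality controls its analytic structure, the Ward identity fixes its normalization, and unitarity makes its squared modulus a lower bound on the spectrum.

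In this paper, we first split the spectrum into a linear response and a positive remainder. We then constrain both on large scales. Finally, we derive the sum rule, Eq.~\eqref{sumrule}, and show that it fixes one integral of the renormalized loop, Eq.~\eqref{oneloop}. Longer derivations are given in the appendices.

\section{Revisiting the Power Spectrum}

As in Ref.~\cite{FG}, we take a canonical inflaton in the spatially flat gauge and the decoupling limit, with $a=e^{Ht}=-1/(H\eta)$ and
\begin{equation}
S=\int\dd\eta\,\dd^3x\,a^4\Big[-\tfrac12(\partial\phi)^2-V(\phi)-\mathcal L_c\Big].
\end{equation}
The potential is smooth, and linear outside a finite field interval that we call the feature. The counterterms $\mathcal L_c$ are local and vanish where $V$ is linear. The background velocity $\Pi=\dot{\bar\phi}>0$ starts at its attractor value $\Pi_i$ and tends to $\Pi_f>0$. The background crosses the feature strictly within $-\ell<\eta<\eta_f<0$, so $1/\ell$ is the wavenumber that leaves the horizon just before the feature. This class includes transient USR and resonant models.

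We study the dimensionless connected spectrum $P(k)$ of
\begin{equation}
\zeta(\bm x)=-\frac{H}{\Pi_f}\lim_{\eta\to0}\delta\phi(\eta,\bm x)
\end{equation}
under three conditions.

(i) \emph{Free past.} For $\eta\leq-\ell$, the field $\xi\equiv-H\delta\phi/\Pi_i$ is free and is in the Gaussian state $|\Omega\rangle$ specified below.

(ii) \emph{Causality.} The expectation values of the commutators of $\zeta(\bm x)$ with $\xi(-\ell,\bm y)$ and $\xi'(-\ell,\bm y)$ are distributions that vanish for $|\bm x-\bm y|>\ell$.

(iii) \emph{Symmetry.} The renormalized dynamics is invariant under $\phi(t,\bm x)\to\phi(t+\lambda/H,e^{-\lambda}\bm x)$.

Conditions (i) and (iii) are also assumed in Ref.~\cite{FG}. At every loop order, (i) is a choice of state, since all vertices vanish before $-\ell$. Condition (ii) also holds at every order, since the renormalized Heisenberg field is a sum of retarded products supported in the past light cone \cite{Weinberg,BrFr,HW}. Beyond perturbation theory, (i) and (ii) are hypotheses.

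The incoming modes are
\begin{equation}
\xi_k=\sqrt{\frac{2\pi^2P_0}{k^3}}\,U_k,\qquad U_k=(1+ik\eta)e^{-ik\eta},
\end{equation}
with $P_0=(H^2/2\pi\Pi_i)^2$. At fixed shape of the potential, $P_0$ counts loops.

Discarding long modes would spoil causality, so we regulate the infrared (IR) through the state, in the spirit of Ref.~\cite{FordParker}. For a scale $\kappa\ll1/\ell$ we replace
\begin{equation}\label{state}
U_k\to s\,\re U_k+i s^{-1}\,\im U_k,\qquad s=s(k/\kappa).
\end{equation}
Here $s(y)$ is smooth and positive for $y>0$, equals $y^{3/2}$ near zero, and equals $1$ for $y\geq1$. The commutator is unchanged, and modes with $k\geq\kappa$ are in the Bunch--Davies vacuum. We write $O_L(X)$ for a quantity that, at each loop order, is bounded by $X$ times a polynomial in $L=\ln(1/\kappa\ell)$. The polynomial may depend on the order and on $V$, but not on $k$ or $\kappa$.

Now displace $\xi$ by a classical free solution $f$. The displacement is generated by $z_i^2\int\dd^3y\,(f\xi'-f'\xi)$ at $\eta=-\ell$, where $z_i=a\Pi_i/H$. The linear response of $\langle\zeta(\bm0)\rangle$ is therefore
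\begin{equation}\label{rho}
\rho_1[f]=\int\dd^3y\,\big[r_0(\bm y)f(-\ell,\bm y)+r_1(\bm y)f'(-\ell,\bm y)\big],
\end{equation}
with the real, rotationally invariant kernels
\begin{equation}
\begin{aligned}
r_0&=iz_i^2\langle[\xi'(-\ell,\bm y),\zeta(\bm0)]\rangle,\\
r_1&=-iz_i^2\langle[\xi(-\ell,\bm y),\zeta(\bm0)]\rangle .
\end{aligned}
\end{equation}
We define a transfer function and a plateau value by
\begin{equation}\label{Tdef}
T(k)=\frac{\rho_1[U_ke^{i\bm k\cdot\bm y}]}{\rho_1[1]},\qquad P_*=P_0\,\rho_1[1]^2 .
\end{equation}
We take $P_*\neq0$, which Eq.~\eqref{plateau} below guarantees in perturbation theory.

The commutator with the creation operator $a^\dagger_{\bm k}$ generates the displacement $f=\xi_ke^{i\bm k\cdot\bm y}$. Hence
\begin{equation}
\langle\Omega|\zeta(\bm0)a_{\bm k}^\dagger|\Omega\rangle
=\langle[\zeta(\bm0),a_{\bm k}^\dagger]\rangle=\rho_1[\xi_ke^{i\bm k\cdot\bm y}].
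\end{equation}
Inserting a complete set of incoming states into $\langle\zeta\zeta\rangle$ gives, for $k\geq\kappa$,
\begin{equation}\label{split}
P(k)=P_*\big[\,|T(k)|^2+\cN(k)\big],\qquad \cN\geq0 .
\end{equation}
The first term comes from one-particle states. The noise $\cN$ collects the states with two or more particles and is a sum of squared moduli. For $k<\kappa$ we use Eq.~\eqref{split} as the definition of $P$, which removes the regulator from the external line. This is the quantum version of the split into propagator and mode-coupling terms used for large-scale structure \cite{Crocce}.

At one loop, $\cN$ is the diagram called $P_{2\mathrm{vx},b}$ in Ref.~\cite{FG}. All other diagrams, and all counterterms, belong to $T$.

\section{Causality and the Ward Identity}

By (ii), $r_0$ and $r_1$ are supported in a ball of radius $\ell$. Let $R_0$ and $R_1$ be their Fourier transforms divided by $\rho_1[1]$. By the Paley--Wiener--Schwartz theorem \cite{Hormander}, these are even entire functions of $k$, bounded by a polynomial times $e^{\ell|\im k|}$. Since $U_k'=k^2\eta\,e^{-ik\eta}$, Eq.~\eqref{rho} gives
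\begin{equation}\label{Tform}
T(k)=e^{ik\ell}\big[(1-ik\ell)R_0(k)-k^2\ell R_1(k)\big].
\end{equation}
Three properties follow.

(a) $T$ is entire, of exponential type at most $2\ell$, and $T(-k)=T(k)^*$ for real $k$.

(b) $T$ is polynomially bounded for $\im k\geq0$, where $e^{ik\ell}$ compensates the growth of $R_0$ and $R_1$.

(c) $T=1+O(k^2)$, because $R_0(0)=1$ and $e^{ik\ell}(1-ik\ell)$ has no linear term.

These properties give a bound that needs no loop expansion. Suppose that the largest enhancement $A=\sup_kP/P_*$ is finite. Equation~\eqref{split} then implies $|T|\leq\sqrt A$ on the real axis. Bernstein's inequality states that an entire function of exponential type $b$, bounded on the real axis, obeys $\sup|f'|\leq b\sup|f|$ there \cite{Boas}. Applying it twice gives $|T''|\leq4\ell^2\sqrt A$, and with (c),
\begin{equation}\label{bern}
|T(k)-1|\leq2\sqrt A\,(k\ell)^2 .
\end{equation}
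The unequal-time correlator $\langle\zeta_{\bm k}\,\xi_{-\bm k}(-\ell)\rangle$ is proportional to $T(k)$. It is the correlator that Ref.~\cite{FG} fixes at $k=0$, and Eq.~\eqref{bern} controls it at finite $k$, growing modes included. For $A=10^7$ and $k\ell=10^{-6}$, the right-hand side is below $10^{-8}$.

The scaling in Eq.~\eqref{bern} cannot be improved. For a sharp change of slope at $\eta=-\ell$ \cite{Staro92}, the tree-level transfer function is $1+(1-\Pi_i/\Pi_f)[\cW(k\ell)-1]$, where
\begin{equation}\label{window}
\cW(x)=\frac{3}{x^3}(1-ix)e^{ix}(\sin x-x\cos x).
\end{equation}
This function is bounded and equals $1+\frac25x^2+O(x^3)$. For $\Pi_f\ll\Pi_i$, both $\sqrt A$ and the coefficient of $(k\ell)^2$ are therefore of order $\Pi_i/\Pi_f$.

It remains to determine $P_*$ and to bound the noise, and here we need the symmetry. Let $m(c,\kappa)$ be the value of $\langle\zeta\rangle$ when $\xi$ is displaced by a constant $c$. Condition (iii) gives the Ward identity
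\begin{equation}\label{ward}
\partial_cm+\kappa\,\partial_\kappa m=1 .
\end{equation}
In Appendix~\ref{A} we derive it and solve it to all orders, finding
\begin{equation}\label{plateau}
P_*=P_0\big[1+O_L(\kappa^2\ell^2)\big].
\end{equation}
For $\kappa\to0$ this is the zero-momentum result of Refs.~\cite{FangWard,FG}. The same identity removes the constant mode from every multi-particle amplitude. We show in Appendix~\ref{B} that, as a result,
\begin{equation}\label{noise}
\cN(k)=O_L(k^3\ell^3),\qquad k\ell\leq1 .
\end{equation}
Since $|T|^2=T(k)T(-k)$ is even and entire, we obtain for $\kappa\leq k\leq1/\ell$
\begin{equation}\label{soft}
\frac{P(k)}{P_0}=1+c_2\,k^2\ell^2+O_L(k^3\ell^3)+O_L(\kappa^2\ell^2),
\end{equation}
where $c_2=O_L(1)$ is independent of $k$. The large-scale behavior found at one loop in Ref.~\cite{BCP} thus persists to all orders, with loop momenta of all sizes included.

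\section{Constraining Loops by a Sum Rule}

We now turn to arbitrary $k$ and use Nevanlinna's representation \cite{Boas,Koosis}. Let $T$ be entire and of exponential type, with $T(0)\neq0$, and let the positive part of $\ln|T|/(1+k^2)$ be integrable on the real axis. Denote its zeros in the open upper half-plane by $k_j$. Then $\ln|T|/(1+k^2)$ is absolutely integrable, $\sum_j\im k_j/|k_j|^2$ converges, and for $y>0$
\begin{equation}\label{nev}
\begin{aligned}
\ln|T(iy)|={}&\frac y\pi\int_{-\infty}^\infty\dd k\,\frac{\ln|T(k)|}{k^2+y^2}\\
&-\tau y+\sum_j\ln\left|\frac{iy-k_j}{iy-k_j^*}\right|,
\end{aligned}
\end{equation}
where $\tau=-\limsup_{y\to\infty}y^{-1}\ln|T(iy)|$.

Properties (a) and (b) supply the hypotheses, and (b) also gives $\tau\geq0$. The constant $\tau$ is the delay of the wavefront relative to the light cone.

Divide Eq.~\eqref{nev} by $y$ and let $y\to0$. The left-hand side vanishes by (c). Also by (c), $\ln|T|/k^2$ is integrable at the origin, so the limit passes under the integral. The $j$th term of the sum tends to $-2\,\im k_j/|k_j|^2$. It is dominated by a multiple of this value because the zeros stay away from the origin. Hence
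\begin{equation}\label{Trule}
\int_0^\infty\frac{\dd k}{k^2}\ln|T|^2=\pi\tau+2\pi\sum_j\frac{\im k_j}{|k_j|^2}.
\end{equation}
Together with Eq.~\eqref{split}, this yields our main result,
\begin{equation}\label{sumrule}
\boxed{\begin{aligned}
I&\equiv\int_0^\infty\frac{\dd k}{k^2}\ln\frac{P(k)}{P_*}\\
&=\int_0^\infty\frac{\dd k}{k^2}\ln\Big(1+\frac{\cN}{|T|^2}\Big)\\
&\quad+\pi\tau+2\pi\sum_j\frac{\im k_j}{|k_j|^2}\;\geq\;0 .
\end{aligned}}
\end{equation}
Each of the three terms is non-negative. The derivation used only (i) and (ii), with no expansion in the coupling. The Ward identity enters by identifying $P_*$ with the tree-level plateau.

In particular, a feature cannot lower the spectrum below its plateau on some scales without raising it on others. Moreover, the spectrum alone bounds the integrated noise from above. The regulated modes are immaterial here. If $4\sqrt A\,\kappa^2\ell^2\leq1$, Eq.~\eqref{bern} gives $\big|\ln|T|^2\big|\leq8\sqrt A\,k^2\ell^2$ for $k<\kappa$, so the part of $I$ from $k\geq\kappa$ is at least $-8\sqrt A\,\kappa\ell^2$.

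We next evaluate the sum rule in the loop expansion, writing $T=T_0+T_1+\dots$ and $\cN=\cN_1+\dots$. Appendix~\ref{C} shows that $T_0$ has no zeros for $\im k\geq0$ and tends to $\Pi_i/\Pi_f$ at infinity in this half-plane. All three terms in Eq.~\eqref{sumrule} then vanish:
\begin{equation}\label{tree}
\int_0^\infty\frac{\dd k}{k^2}\ln\frac{P_{\rm tree}(k)}{P_0}=0 .
\end{equation}
When $\ln P_{\rm tree}$ is plotted against wavelength, the areas above and below the plateau are equal. Briaud et al.\ \cite{Briaud} found that a pronounced peak is preceded by a dip when $\Pi$ keeps its sign. Equation~\eqref{tree} gives the exact size of the deficit, for features of any strength.

Because $T_0$ has no zeros, each loop order of $\ln T$ is analytic for $\im k\geq0$, and it is $O(k^2)$ at the origin. Cauchy's theorem for $k^{-2}\ln T$ on a half-disk of any radius $K$ gives
\begin{equation}\label{fesr}
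\begin{aligned}
\int_0^K\frac{\dd k}{k^2}\ln\frac{P}{P_*}={}&\int_0^K\frac{\dd k}{k^2}\ln\Big(1+\frac{\cN}{|T|^2}\Big)\\
&-\frac iK\int_0^\pi\dd\theta\,e^{-i\theta}\ln T(Ke^{i\theta}).
\end{aligned}
\end{equation}
This form holds to all loop orders, and $K$ may be kept below the cutoff of the effective theory.

The one-loop term of $\ln(P/P_*)$ is
\begin{equation}
\Delta(k)=2\,\re\frac{T_1}{T_0}+\frac{\cN_1}{|T_0|^2}.
\end{equation}
By Eq.~\eqref{plateau}, it equals $P_{\text{1-loop}}/P_{\rm tree}$ up to a constant of size $O_L(\kappa^2\ell^2)$. At this order, a counterterm potential $V_c(\phi)$ removes all divergences \cite{FG}. We show in Appendix~\ref{D} that $T_1$ is then bounded for $\im k\geq0$, whatever the finite part of $V_c$. The arc in Eq.~\eqref{fesr} therefore drops out as $K\to\infty$, leaving
\begin{equation}\label{oneloop}
\boxed{\int_0^\infty\frac{\dd k}{k^2}\,\Delta(k)=\int_0^\infty\frac{\dd k}{k^2}\,\frac{\cN_1(k)}{|T_0(k)|^2}>0 .}
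\end{equation}
The same appendix shows that the right-hand side is ultraviolet (UV) finite, and is strictly positive unless $V$ is linear everywhere.

The quartic loop, the tadpole, the divergent two-vertex diagram and the counterterms all cancel from Eq.~\eqref{oneloop}. So does any smooth time-dependent mass term supported in the feature. This covers the coefficient $\tilde F_2$ of Ref.~\cite{FG}. It also covers the counterterm $\delta\epsilon$ of Ref.~\cite{BCP}, which only changes the mass of the canonically normalized field. None of these counterterms can cancel the loop at all momenta. Equivalently, the one-loop correction is never the first-order change of the tree spectrum under a deformation of the potential.

A sound-speed counterterm $\delta c_s(\eta)$ does change the integral. It adds $ik\tau$ to $T_1/T_0$ at large $k$, with $\tau=-\int\delta c_s\,\dd\eta$, and hence adds $\pi\tau$ to Eq.~\eqref{oneloop}. Cancelling the loop in this way would require $\tau<0$, a superluminal time advance.

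Finally, one may ask whether further model-independent constraints of this form exist. Let $w$ be a signed measure on $k>0$ with $\int\min(k^2,1)\,|\dd w|<\infty$. Suppose that, in every model of our class, $\int\Delta\,\dd w$ is unchanged by finite potential counterterms. We prove in Appendix~\ref{E} that
\begin{equation}\label{unique}
\dd w=\text{const}\times\frac{\dd k}{k^2}.
\end{equation}
Equation~\eqref{oneloop} is thus the only constraint of its kind. In particular, taking $w$ to be a point mass shows that the protection at $k=0$ has no analog at any single $k>0$.

\section{Conclusion and Discussion}

We have extended the zero-momentum Ward identity of non-attractor inflation to constraints at finite momentum. On large scales, loop corrections vanish as $k^2$ at every order, and the linear response obeys the explicit bound~\eqref{bern}. Across all scales, the spectrum obeys the sum rule~\eqref{sumrule}. Its integral vanishes at tree level and is positive at one loop, where it measures an effect that no change of the potential can imitate.

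The weight $1/(k^2|T_0|^2)$ in Eq.~\eqref{oneloop} is large near a deep tree-level dip. The sum rule is therefore particularly sensitive to the filling of the dip by loops, which was observed in Ref.~\cite{Franciolini}. It also offers a test of numerical one-loop calculations: the diagrams other than $\cN_1$ must integrate to zero.

The results have the following limits. Equations~\eqref{bern} and \eqref{sumrule} are non-perturbative consequences of (i) and (ii), but (i) neglects rare fluctuations that reach the feature before $\eta=-\ell$. Equations~\eqref{plateau}--\eqref{soft} and \eqref{fesr} hold order by order, and we make no claim about convergence. At higher orders, derivative counterterms appear, and we have not shown that the arc term can be dropped. Our spectrum is defined in global coordinates and contains IR logarithms. The local spectrum of Ref.~\cite{BCP} differs from it by a long-mode subtraction, which must be restored before Eq.~\eqref{oneloop} is applied. We have also neglected the tilt of the two slow-roll stages and the mixing with gravity. Both must be included before the sum rule can be compared with data.

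\appendix

\section{Ward identity}\label{A}

Under the transformation in (iii), the shift of $\bar\phi$ adds $-\lambda$ to $\xi$ at early times and $-\lambda$ to $\zeta$ at late times. Wavenumbers are multiplied by $e^{-\lambda}$. Since $U_k$ depends only on $k\eta$, the state~\eqref{state} is mapped to the state with $\kappa\to e^{-\lambda}\kappa$. Thus
\begin{equation}
m(c-\lambda,e^{-\lambda}\kappa)=m(c,\kappa)-\lambda ,
\end{equation}
and the derivative at $\lambda=0$ is Eq.~\eqref{ward}.

Let $\rho_n$ be the $n$th-order response of $\langle\zeta(\bm0)\rangle$ to a classical displacement, so that $\rho_n[1]=\partial_c^nm$. At each loop order, $\zeta(\bm0)$ is a polynomial in the Cauchy data of $\xi$ on the ball $|\bm y|\leq\ell$, $\eta=-\ell$. Each $\rho_n$ is then a distribution of finite order supported on $n$ copies of this ball.

The state enters only through the symmetrized two-point function $F$ of $\xi$. With $\alpha_k=\re U_k$ and $\beta_k=\im U_k$, its Fourier transform is
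\begin{equation}\label{F}
\frac{2\pi^2P_0}{k^3}\Big[s^2\alpha_k(\eta)\alpha_k(\eta')+s^{-2}\beta_k(\eta)\beta_k(\eta')\Big].
\end{equation}
Here $\alpha_k=1+O(k^2\eta^2)$ and $\beta_k=O(k^3\eta^3)$. The derivative of Eq.~\eqref{F} with respect to $\kappa$ is supported in $k\leq\kappa$. Using $\int_0^1\dd y\,\partial_ys^2=1$ and isotropy, we find
\begin{equation}\label{dF}
\kappa\,\partial_\kappa F=-P_0\big[1+O(\kappa^2\ell^2)\big].
\end{equation}
The remainder is smooth, and the estimate holds with all derivatives, in units of $\ell$, on any region of size $O(\ell)$.

Integrating Eq.~\eqref{dF}, we see that on such a region $F$ differs from its value at $\kappa=1/\ell$ by $P_0L$ plus a uniformly bounded smooth function. Each loop order is polynomial in this difference. Hence $\rho_n=O_L(1)$ as a distribution.

By Wick's theorem, a smooth variation $\delta F$ changes $m$ by $\frac12\rho_2[\delta F]$. Equations~\eqref{ward} and \eqref{dF} then give
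\begin{equation}\label{heat}
\partial_cm=1+\frac{P_0}{2}\,\partial_c^2m+O_L(\kappa^2\ell^2).
\end{equation}
This relation may be differentiated in $c$, which only replaces $\rho_2$ by a higher $\rho_n$ in the remainder. At tree level it reads $\partial_cm=1$. At each higher order, the second term on the right involves only the preceding order. Induction gives
\begin{equation}\label{moments}
\rho_n[1]=\delta_{n1}+O_L(\kappa^2\ell^2),\qquad n\geq1 .
\end{equation}
The case $n=1$ is Eq.~\eqref{plateau}.

\section{Multi-particle contributions}\label{B}

The Wick expansion of the late-time field is $\zeta=m+\sum_{n\geq1}\rho_n[:\!\xi^{\otimes n}\!:]/n!$. It follows that $2\pi^2P_*\cN/k^3$ is the Fourier transform of $\sum_{n\geq2}C_n(r)$, where
\begin{equation}
C_n(r)=\frac1{n!}(\rho_n\otimes\rho_n)\Big[\prod_{b=1}^n\langle\xi(x_b)\xi(y_b)\rangle\Big].
\end{equation}
The points $x_b$ and $y_b$ lie in the past light cones of two late-time points a distance $r$ apart, truncated at $\eta=-\ell$. Only finitely many $n$ occur at each order. We split $C_n$ with a smooth cutoff between $r=5\ell$ and $r=6\ell$.

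The inner part is a distribution of compact support. It is well defined at equal times because the field is free after $\eta_f$, so a spatially smeared $\zeta$ equals a field smeared in spacetime. It depends on $F$ only in a region of size $O(\ell)$. By Appendix~\ref{A}, its Fourier transform is $O_L(\ell^3)$ for $k\ell\leq1$.

In the outer part the two cones are spacelike separated, and the propagators equal $F$. For $\kappa r\leq1$,
\begin{equation}
\frac{F}{P_0}=\frac{\eta\eta'}{\sigma}-\frac12\ln(\kappa^2\sigma)+\dots,
\end{equation}
where $\sigma=|\bm x-\bm y|^2-(\eta-\eta')^2$ is comparable to $r^2$, and the omitted term is a smooth function of $\kappa x$ and $\kappa y$. For $\kappa r\geq1$, $F$ and its derivatives decrease faster than any power of $\kappa r$. This follows by integration by parts, since Eq.~\eqref{F} is smooth in $\bm k$, including at the origin, and the phase is non-stationary at spacelike separation. The product $\mathcal G=\prod_bF(x_b,y_b)$ therefore obeys
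\begin{equation}\label{Gbound}
\partial^j\mathcal G=O_L\big(r^{-j}(1+\kappa r)^{-4}\big),\qquad j\geq0 .
\end{equation}

Expand $\mathcal G$ to first order about the tip of one cone and apply $\rho_n$. The constant term is multiplied by $\rho_n[1]=O_L(\kappa^2\ell^2)$. Terms linear in the spatial coordinates vanish by rotational invariance. Terms linear in time are absent because $U_k'(0)=0$. By Eq.~\eqref{Gbound}, the Taylor remainder carries a factor $\ell^2/r^2$. Repeating this at the other cone gives
\begin{equation}
C_n=O_L\!\left(\frac{(\kappa^2\ell^2+\ell^2/r^2)^2}{(1+\kappa r)^4}\right)=O_L\!\left(\frac{\ell^4}{r^4}\right).
\end{equation}
This is integrable over $r\geq5\ell$, so the Fourier transform of the outer part is also $O_L(\ell^3)$. Equation~\eqref{noise} follows.

\section{Tree-level transfer function}\label{C}

Let $\psi_k$ solve
\begin{equation}\label{mode}
\psi_k''+2aH\psi_k'+(k^2+a^2V'')\psi_k=0,
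\end{equation}
with $\psi_k=U_k$ for $\eta\leq-\ell$. Then $T_0=(\Pi_i/\Pi_f)\psi_k(0)$. At $k=0$ the solution is $\Pi/\Pi_i$, so $T_0(0)=1$.

The function $\chi=\psi_k/\Pi$ obeys $(z^2\chi')'+k^2z^2\chi=0$, with $z=a\Pi/H>0$. Suppose that $T_0(k)=0$. After the feature $\psi_k$ is then the decaying solution, of order $\eta^3$, and $z^2\chi^*\chi'\to0$ as $\eta\to0$. For real $k\neq0$ this is impossible, because $z^2\,\im(\chi^*\chi')$ is conserved and is nonzero at early times. For $\im k>0$, $\chi$ decays exponentially as $\eta\to-\infty$, and integration by parts gives
\begin{equation}
k^2\int_{-\infty}^0\dd\eta\,z^2|\chi|^2=\int_{-\infty}^0\dd\eta\,z^2|\chi'|^2 .
\end{equation}
This forces $k^2\geq0$, contradicting $\im k>0$. Hence $T_0$ has no zeros for $\im k\geq0$.

For large $|k|$ we use
\begin{equation}\label{volterra}
\psi_k(\eta)=U_k(\eta)-\int_{-\ell}^\eta\dd\eta'\,G^0_k(\eta,\eta')\,a^2V''\psi_k(\eta'),
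\end{equation}
where $G_k^0$ is the retarded Green's function of Eq.~\eqref{mode} with $V''=0$. In particular,
\begin{equation}\label{G0}
G^0_k(0,-r)=\frac{\sin kr-kr\cos kr}{k^3r^2}.
\end{equation}
Take $\im k\geq0$ and $\eta'$ in the feature. The kernel $e^{ik(\eta-\eta')}G_k^0(\eta,\eta')$ is $O(|k|^{-1})$ for $\eta$ in the feature and $O(|k|^{-2})$ for $\eta=0$. Iterating Eq.~\eqref{volterra} gives $e^{ik\eta}\psi_k=O(|k|)$ in the feature, and then $\psi_k(0)=1+O(|k|^{-1})$. Thus $T_0\to\Pi_i/\Pi_f$, and $1/T_0$ is bounded in the closed upper half-plane.

For real $k$ and $\eta$ in the feature, the same iteration gives the full tree-level Green's function,
\begin{equation}\label{Gasym}
a^{-1}G_k(0,\eta)=-\frac{H}{k^2}\cos k\eta+O(k^{-3}).
\end{equation}
Each time derivative of $\psi_k$ or $G_k$ costs at most one power of $k$.

\section{One-loop contributions}\label{D}

In this appendix we set $\ell=1$, keep $\kappa$ fixed and take $k$ real and large. Let $g=aV'''(\bar\phi)$ and $q=|\bm k-\bm p|$, and let $v_p$ be the tree-level mode functions of $a\,\delta\phi$. In the feature, the adiabatic expansion gives $v_p=(2p)^{-1/2}e^{-ip\eta}b_p(\eta)$ up to a constant phase. Here $b_p-1$ and its time derivatives are $O(1/p)$.

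The one-loop correction to $\psi_k(0)$ is $\int\dd\eta\,a^{-1}G_k(0,\eta)J_k(\eta)$, where
\begin{align}
J_k&=-\mu\,a\psi_k-g\int_{-1}^\eta\dd\eta'\,\Sigma_k(\eta,\eta')\,h(\eta'),\\
\Sigma_k&=\int\frac{\dd^3p}{(2\pi)^3}\,\im\big[v_p(\eta)v_q(\eta)v_p^*(\eta')v_q^*(\eta')\big],
\end{align}
and $h=g\,a\psi_k$. The function $\mu(\eta)$ contains the quartic loop, the tadpole and the mass counterterm. It is independent of $k$ and supported in the feature. By Appendix~\ref{C}, $\partial_\eta^jh=O(k^{1+j})$.

For $p<2k$ we bound the integrand of $\Sigma_k$ by its modulus. The regions $p<1$ and $q<1$ contribute $O(1/k)$, and $\int_{p<2k}\dd^3p/(pq)=O(k)$. This range therefore contributes $O(k^2)$ to $J_k$.

For $p>2k$ we integrate twice by parts in $\eta'$, using the phases $e^{\pm i(p+q)(\eta-\eta')}$. There are no terms from the lower limit, where $g$ vanishes. The time integral becomes
\begin{equation}
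-\frac{h(\eta)}{4pq(p+q)}+O\Big(\frac{k^3}{p^4}\Big)=-\frac{h(\eta)}{8p^3}+O\Big(\frac{k^3}{p^4}\Big).
\end{equation}
Its momentum integral up to a cutoff $\Lambda$ is $-h\ln(\Lambda/2k)/16\pi^2+O(k^2)$. The term in $\ln\Lambda$ is cancelled by the counterterm in $\mu$, and any finite part of $\mu$ contributes $O(k)$.

Thus $J_k=O(k^2)$, and Eq.~\eqref{Gasym} shows that the correction to $\psi_k(0)$ is bounded. The normalization in Eq.~\eqref{Tdef} only adds a multiple of $T_0$, so $T_1$ is bounded on the real axis. It is polynomially bounded in the upper half-plane by (b), and hence bounded there by the Phragm\'en--Lindel\"of theorem \cite{Boas}. The one-loop arc term in Eq.~\eqref{fesr} is therefore $O(1/K)$.

The two-particle term is
\begin{align}
\cN_1(k)&=\frac{H^2k^3}{4\pi^2\Pi_f^2P_0}\int\frac{\dd^3p}{(2\pi)^3}\,|\cA|^2,\\
\cA&=\int\dd\eta\,a^{-1}G_k(0,\eta)\,g\,v_pv_q .
\end{align}
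For $p<2k$, bounding by the modulus gives $\int\dd^3p\,|\cA|^2=O(k^{-3})$. For $p>2k$, one integration by parts gives $\cA=O(k^{-1}p^{-2})$, with no boundary terms since $g$ has compact support. This range converges in the UV and also contributes $O(k^{-3})$. Hence $\cN_1$ is bounded at large $k$. The same integration by parts shows that it is finite at every $k$, and Eq.~\eqref{noise} controls small $k$. The integrals in Eq.~\eqref{oneloop} thus converge absolutely.

To prove strict positivity, set $p=q=(k+\omega)/2$ with $\omega>0$ fixed. Equation~\eqref{Gasym} and the Riemann--Lebesgue lemma give
\begin{equation}
\lim_{k\to\infty}k^3|\cA|=\frac H2\left|\int\dd\eta\,g(\eta)\,e^{-i\omega\eta}\right| .
\end{equation}
Since $g$ is real, this vanishes for all $\omega>0$ only if $g=0$, that is, only if $V$ is linear. Otherwise $\cA\neq0$ on an open set of momenta, and the right-hand side of Eq.~\eqref{oneloop} is positive.

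\section{Uniqueness of the weight}\label{E}

A finite counterterm $\delta V$ changes $\Delta$ by the first-order variation of $\ln|T_0|^2$. To establish Eq.~\eqref{unique}, it suffices to vary about a linear potential, with $\delta V''$ supported in an arbitrary compact interval of $\eta<0$. Equations~\eqref{window}, \eqref{volterra} and \eqref{G0} give
\begin{equation}
\delta\ln|T_0|^2=-\frac23\int_0^\infty\dd r\,r\,a^2\,\delta V''\big[\re\cW(kr)-1\big],
\end{equation}
where $r=-\eta$. The function $\re\cW$ is the window function of the generalized slow-roll expansion \cite{Stewart}. Since $\delta V''$ is arbitrary, invariance requires
\begin{equation}\label{cond}
\int\dd w(k)\,k^{-3}f(kr)=0
\end{equation}
for all $r>0$, where
\begin{equation}
\begin{aligned}
f(x)&=x^3[\re\cW(x)-1]\\
&=\tfrac32(1-x^2)\sin2x-3x\cos2x-x^3 .
\end{aligned}
\end{equation}
As $f$ is odd, Eq.~\eqref{cond} holds for all real $r$. Direct differentiation gives
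\begin{equation}
\begin{aligned}
f'(x)/x&=3(\sin2x-x\cos2x-x),\\
\big(f'(x)/x\big)''&=12x\cos2x .
\end{aligned}
\end{equation}
Apply $r^{-1}\partial_r$ to Eq.~\eqref{cond}. The condition on $w$ allows this under the integral, and the resulting integral is continuous at $r=0$. Two further derivatives, taken in the sense of tempered distributions, yield
\begin{equation}
r\int\dd w(k)\,k^2\cos2kr=0 .
\end{equation}
The Fourier transform of the even extension of $k^2\dd w$ is therefore a multiple of $\delta(r)$. Hence $k^2\dd w$ is a multiple of $\dd k$, which is Eq.~\eqref{unique}.

\end{document}
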